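\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\sM}{\mathscr M}
\newcommand{\sG}{\mathscr G}
\newcommand{\sR}{\mathscr R}
\newcommand{\G}{\mathsf G}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Percolation Thresholds and Limits of Random Mapper Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-sample limit of the classic mapper algorithm with single-linkage clustering. The data are a Poisson sample of mean size $n$ from a density $\rho$ on a $d$-manifold, $d\ge2$, with a filter $f$. The step $s$ of the cover tends to zero, and the clustering radius $r$ is $o((\log n)^{-2})$. For a Morse filter on a compact connected manifold, the largest component of the mapper graph converges to the Reeb graph for every positive continuous density if and only if $nr^{d-1}\min(r,s)\to\infty$.

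When this quantity has a finite positive limit, we show under a regularity condition that the macroscopic part of the mapper graph still converges. Its limit is the Reeb graph of an explicit open subset of the manifold, cut out by a percolation threshold. The subset is a super-level set of $\rho$ when $s\gg r$, and of $\rho/|\nabla f|$ when $s\ll r$. Mapper can therefore report components and loops that belong to neither the space nor the density. These two regimes are also treated for vector-valued filters.
\end{abstract}

\section{Introduction}

The mapper algorithm \cite{SMC} summarizes a point cloud by a graph. One chooses a filter function $f$, covers its range by overlapping intervals, clusters the points over each interval, and joins clusters that share a point. The output is usually read as a picture of the \emph{Reeb graph} of the underlying space, which records the components of the level sets of $f$.

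Brown, Bobrowski, Munch and Wang \cite{BBMW} ask what information the mapper graph contains, and in what sense it converges when the sample grows and the cover is refined. For a fixed cover, they show that a variant built from kernel density estimates lies, with high probability, within the resolution of the cover from the Reeb graph. We study the original algorithm and let its parameters vary together.
\begin{itemize}
\item[Q1.] \textbf{Convergence:} For which joint limits of the sample size, the cover and the clustering radius does the mapper graph converge to the Reeb graph?
\item[Q2.] \textbf{Information content:} What does it converge to in the other cases?
\end{itemize}

\para{Convergence of mapper.}
When the components of the preimages are known exactly, mapper converges to the Reeb graph or Reeb space as the cover is refined \cite{MW,CO}. For random samples, Carri\`ere, Michel and Oudot \cite{CMO} obtain convergence rates, and Carri\`ere and Michel \cite{CM} treat multivariate filters. Recent results in the interleaving distance are due to Bjerkevik et al.\ \cite{BBS} and Pegoraro et al.\ \cite{PCC}.

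These sampling results give sufficient conditions. They take the neighborhood radius $r$ at least of the order of the covering radius of the sample, which is $(\log n/n)^{1/d}$. The analysis in \cite{CMO} also requires the overlaps of the cover to exceed the variation of $f$ at scale $r$. To our knowledge, no necessary and sufficient condition was known, and the limit outside this range had not been identified.

\para{Clustering and percolation.}
Hartigan \cite{Har} and Penrose \cite{Pen} showed that the large clusters of single linkage are governed by continuum percolation and trace a super-level set of the density. Our result for $s\gg r$ is the counterpart of theirs for Reeb graphs. When $s$ is comparable to $r$ or smaller, the cover itself cuts links between nearby points. The relevant percolation model is then anisotropic and only periodic, and it depends on the derivative of $f$.

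We need both phases of this model up to the critical point, so we give proofs. They adapt known methods. The subcritical argument is that of Duminil-Copin and Tassion \cite{DCT}; see \cite{Zie} for a continuum version. The supercritical argument follows Grimmett and Marstrand \cite{GM}; see \cite{Tan,PP} for Boolean models. The idea of tuning the shape of a box to compensate for missing symmetries appears in \cite{MT}.

\para{Contributions.}
\begin{itemize}
\item We identify the limit of the mapper graph, for every overlap and every limiting ratio $s/r$, as the Reeb graph of an explicit region (Theorem \ref{thm:limit}). For $s\ll r$ and $s\gg r$ the filter may be vector-valued.
\item We find the sharp threshold above which the largest component fills the manifold, and prove that it then converges to the true Reeb graph (Theorem \ref{thm:giant}).
\item We deduce a necessary and sufficient condition for consistency (Corollary \ref{cor:iff}). It allows covers with $n^{1-o(1)}$ intervals, where the conditions of \cite{CMO} allow about $(n/\log n)^{1/d}$.
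\end{itemize}
For a scalar filter and a fine cover, the main result reads as follows. Here $\sM_n^\eta$ is the mapper construction with pieces of fewer than $\eta n$ points discarded, and $d_I$ is the interleaving distance.

\medskip\noindent\textbf{Theorem} (Theorem \ref{thm:limit}, thin regime) \textit{Let $f$ be a Morse function on a compact $d$-manifold, and let $\rho$ be a smooth positive density. Suppose that $r=o((\log n)^{-2})$, $s/r\to0$ and $nr^{d-1}s\to\lambda$. There is a constant $\nu_c$, depending only on $d$ and the overlap, such that for almost every $\lambda>0$ the Reeb cosheaf $\sR_\Omega$ of the region
\[
\Omega=\{x:\lambda\rho(x)>\nu_c|\nabla f(x)|\}
\]
satisfies $\lim_{\eta\to0}\limsup_{n\to\infty}\P\big(d_I(\sM_n^\eta,\sR_\Omega)>\e\big)=0$ for every $\e>0$.}

\para{An example.}
Sample uniformly from the unit sphere $S^2$, and let $f$ be the height function. Take $r=n^{-1/4}$ and $s=\lambda n^{-3/4}$. The $r$-neighborhood graph of the sample is connected with a large margin. If $\lambda>4\pi\nu_c$, the mapper graph converges to the Reeb graph, a segment. If $\lambda<4\pi\nu_c$, then $\Omega$ consists of two polar caps, and the limit is two disjoint segments.

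Now replace $f$ by a Morse function for which $|\nabla f|$ has exactly two global maxima, both nondegenerate and on the same level circle. For $\lambda$ just below the threshold, $\Omega$ is the sphere minus two discs. The limit then has a loop, although the sphere is simply connected and the density is constant.

\section{Background}

Throughout, $1\le m<d$. We write $B_k=[-k,k]^d$, and ``w.h.p.'' means with probability tending to $1$ as $n\to\infty$.

\subsection{Reeb cosheaves and interleavings}

For an open box $I\subset\R^m$, let $I^\e$ be the box obtained by moving each face outward by $\e$. A \emph{pre-cosheaf} is a functor from open boxes, ordered by inclusion, to sets. An \emph{$\e$-interleaving} of $\mathscr F$ and $\mathscr F'$ consists of natural maps $\mathscr F(I)\to\mathscr F'(I^\e)$ and $\mathscr F'(I)\to\mathscr F(I^\e)$ whose two composites are induced by $I\subset I^{2\e}$. The infimum of such $\e$ is the pseudometric $d_I$.

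The \emph{Reeb cosheaf} of $X$ with filter $f$ is $\sR_X(I)=\pi_0(X\cap f^{-1}(I))$. For $m=1$ and constructible spaces, $d_I$ is the interleaving distance of the Reeb graphs \cite{dSMP}.

\subsection{Classic mapper}

Let $P$ be a finite subset of a metric space with filter $f$ to $\R^m$. Fix $\ell>1$, a step $s$ and a radius $r$. The cover consists of the cubes
\[
U_j=s\big(j+(-\ell/2,\ell/2)^m\big),\qquad j\in\Z^m,
\]
so that the overlap fraction is $1-1/\ell$. A \emph{cluster} over $U_j$ is a component of the graph joining points of $P\cap f^{-1}(U_j)$ at distance at most $r$. The \emph{mapper graph} has a vertex, placed at $sj$, for each cluster over $U_j$. Two vertices are adjacent if their clusters intersect. The \emph{weight} of a subgraph is the number of points in the union of its clusters.

\begin{definition}
For $\eta>0$, let $\sM_n^\eta(I)$ be the set of components of weight at least $\eta n$ of the subgraph induced by the vertices placed in $I$. For a component $L$ of the mapper graph, let $\sM_L(I)$ be the set of all components of the subgraph of $L$ induced by the vertices placed in $I$.
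\end{definition}

For $m=1$, $\sM_L$ is within $\ell s$ of the Reeb cosheaf of the graph $L$ with its piecewise linear function.

The \emph{linkage graph} $G$ has vertex set $P$. Two points are adjacent if their distance is at most $r$ and their filter values lie in a common $U_j$. Write $G[U]$ for the subgraph induced on $U$. Let $\sG_n^\eta(I)$ be the set of components of $G[f^{-1}(I)]$ with at least $\eta n$ vertices. For a component $L$ of $G$, let $\sG_L(I)$ be the set of components of $L[f^{-1}(I)]$.

\begin{lemma}\label{lem:link}
The components of the mapper graph correspond bijectively to those of $G$. Moreover $d_I(\sM_n^\eta,\sG_n^\eta)\le\ell s$ and $d_I(\sM_L,\sG_L)\le\ell s$.
\end{lemma}
\begin{proof}
Each cluster is connected in $G$, and each edge of $G$ lies in a cluster. So the points of a mapper component over $I$ lie in one component of $G[f^{-1}(I^{\ell s})]$. Conversely, the clusters meeting a component of $G[f^{-1}(I)]$ lie in one mapper component over $I^{\ell s}$. These maps are natural, do not decrease weights, and compose to the structure maps. Taking $I=\R^m$ gives the bijection.
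\end{proof}

\subsection{Continuum percolation}

Write points of $\R^d$ as $z=(u,t)\in\R^{d-m}\times\R^m$.

\begin{definition}
Let $a\in[1/2,2]$. For $0\le b<\infty$, two points are adjacent in the model $\G_b^a$ if
\[
|u-u'|^2+b^2|t-t'|^2\le a^2\quad\text{and}\quad t,t'\in j+(-\ell/2,\ell/2)^m\ \text{ for some }j\in\Z^m.
\]
In $\G_\infty^a$ they are adjacent if $|z-z'|\le a$. For a model $\G$, let $\nu_c(\G)$ be the infimum of the intensities $\nu$ for which the graph on a Poisson process of intensity $\nu$ has an infinite component with positive probability. Put $\nu_c(b)=\nu_c(\G_b^1)$.
\end{definition}

Any $t,t'$ with $|t-t'|_\infty<\ell-1$ lie in a common cube. Hence for each $b$ there are $0<\kappa<R$, independent of $a$, such that points at distance at most $\kappa$ are adjacent and points at distance more than $R$ are not. Comparison with the Boolean model \cite{MR} gives $0<\nu_c(b)<\infty$.

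Each model is invariant under $\Z^d$, under coordinate reflections, and under permutations of the $u$-coordinates and of the $t$-coordinates. For a point set $A$, let $N(A)\supset A$ be the set of positions adjacent to a point of $A$. A \emph{path} is always a path of Poisson points.

We use the following standard facts about Poisson processes \cite{LP,MR}.
\begin{itemize}
\item Decreasing events are positively correlated (Harris' inequality).
\item For an increasing event depending on a bounded region, the derivative of its probability in the intensity is the expected volume of the positions where inserting a point turns the event on (Russo's formula).
\item If a cluster is explored by repeatedly revealing the neighbors of the points already found, the process on the unrevealed region is still Poisson.
\end{itemize}
We also use Mecke's formula for first moments, and a Peierls estimate.

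\begin{lemma}\label{lem:peierls}
Let $\Lambda\subset\Z^d$ be a box with more than $h$ sites on each side, and let $o\in\Lambda$. Close each site other than $o$ independently with small probability $\gamma$, and let $\mathcal O$ be the open cluster of $o$. There is $\gamma'=\gamma'(\gamma,d)$, tending to $0$ with $\gamma$, such that each of the following has probability at most $\gamma'+|\Lambda|e^{-h}$:
\begin{enumerate}
\item[(i)] a given site is not in $\mathcal O$;
\item[(ii)] some connected subset of $\Lambda$ of $\ell^\infty$-diameter at least $h$ misses $\mathcal O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be a component of $\Lambda\setminus\mathcal O$. Both $H$ and $\Lambda\setminus H$ are connected. So the set $\partial$ of sites of $H$ adjacent to $\mathcal O$ is connected when diagonal steps are allowed \cite{DP,Tim}. It consists of closed sites and separates $o$ from $H$. There are at most $C^j$ such sets of size $j$ through a given site, so the probability that one of size at least $h$ is closed is at most $|\Lambda|e^{-h}$.

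If $|\partial|=j<h$, the complement in $\Lambda$ of the bounding box of $\partial$ is connected. So this bounding box contains $o$ or all of $H$. In case (ii) it must contain $o$, and in case (i) it contains $o$ or the given site. Take $\gamma'=2\sum_{j\ge1}(2j+1)^d(C\gamma)^j$.
\end{proof}

\section{Model}

\subsection{Setup}\label{sec:setup}

Let $M$ be a complete Riemannian $d$-manifold without boundary. Let $f:M\to\R^m$ be $C^1$, with Jacobian $Jf=\sqrt{\det(df\,df^{T})}$; for $m=1$ this is $|\nabla f|$. Let $\rho$ be a positive continuous probability density on $M$. The sample is a Poisson process of intensity $n\rho$, and $G_n$ is its linkage graph. Diameters of paths in $G_n$ are measured in $M$.

The number $\ell$ is fixed, while $r$ and $s$ depend on $n$. We assume
\begin{equation}\label{eq:rs}
r=o\big((\log n)^{-2}\big),\qquad s\to0 .
\end{equation}
We also assume that $s/r\to\tau$, and that we are in one of three regimes. Each defines a parameter $\lambda\in[0,\infty]$ and a \emph{threshold function} $\Theta$ on $M$.
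\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
regime & condition & $\lambda$ & $\Theta$\\\hline
thick & $\tau=\infty$ & $\lim nr^d$ & $\nu_c(\infty)/\rho$\\
comparable & $0<\tau<\infty$, $m=1$ & $\lim nr^{d-1}s$ & $|\nabla f|\,\nu_c(\tau/|\nabla f|)/\rho$\\
thin & $\tau=0$ & $\lim nr^{d-m}s^m$ & $\nu_c(0)\,Jf/\rho$
\end{tabular}
\end{center}
In the comparable regime we set $\Theta=\tau\nu_c(\infty)/\rho$ at critical points. Corollary \ref{cor:cont} shows that $\Theta$ is continuous. For $m=1$, every sequence of parameters satisfying \eqref{eq:rs} has a subsequence in one of the three regimes.

Let $\Sigma=\{Jf=0\}$ in the thin regime, and $\Sigma=\emptyset$ otherwise. We assume that $\Sigma$ has volume zero and that removing it disconnects no connected open set. This holds for Morse functions. It also holds for generic smooth maps, whose critical sets have dimension at most $m-1\le d-2$.

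The \emph{supercritical region} is $\Omega=\Omega_\lambda=\{\Theta<\lambda\}$.

\begin{definition}\label{def:reg}
A value $\lambda\in(0,\infty)$ is \emph{regular} if the following hold.
\begin{enumerate}
\item The set $\{\Theta=\lambda\}$ has volume zero, and $\Omega_{\lambda_0}$ is relatively compact for some $\lambda_0>\lambda$.
\item For each $\delta>0$ there are $\lambda'\in(\lambda,\lambda_0)$ and a continuous map $p$ from $\Omega_{\lambda'}$ into a compact subset of $\Omega_\lambda$. It moves points by less than $\delta$, and each $x\in\Omega_\lambda$ is joined to $p(x)$ by a path in $\Omega_\lambda\cap B(x,\delta)$.
\end{enumerate}
If $M$ is compact, $\lambda=\infty$ is also called regular, with $\Omega_{\lambda_0}=\Omega_{\lambda'}=M$ and $p$ the identity.
\end{definition}

Suppose that $M$ is compact. Every $\lambda>\max\Theta$ is regular. So is every $\lambda>0$ such that $\Theta$ is $C^1$ with nonzero gradient near $\{\Theta=\lambda\}$: take $p$ to be a short flow that decreases $\Theta$. By Sard's theorem, almost every $\lambda$ is regular in the thin and thick regimes when $f$ and $\rho$ are smooth.

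\subsection{The subcritical phase}

\begin{proposition}\label{prop:sub}
Let $0<\nu<\nu_c(b)$. There are $\nu'>\nu$, $a>1$ and $c,C>0$ such that in $\G_b^a$ at intensity $\nu'$, the probability $g(t)$ that a path starts in $B:=B_{R+1}$ and leaves $B_t$ is at most $Ce^{-ct}$.
\end{proposition}
\begin{proof}
For a bounded Borel set $S\supset B$, let $C_S$ be the set of Poisson points joined to a point in $B$ by a path in $S$. Put $\phi_\nu(S)=\nu\,\E|N(C_S)\setminus S|$, where $|\cdot|$ is volume.

We first show that $\inf_S\phi_\nu(S)=0$ in $\G_b^1$. Suppose that $\phi_\nu\ge c>0$. Then $\phi_{\nu_1}\ge c$ for all $\nu_1\ge\nu$. Let $D_k$ be the set of Poisson points joined to a point outside $B_k$. Put $S_k=B_k\setminus N(D_k)$ and $\theta_k=\P(B\not\subset S_k)$. Given $D_k$, the process in $S_k$ is Poisson. If $B\subset S_k$, inserting a point in $N(C_{S_k})\setminus S_k$ makes $B\not\subset S_k$. By Russo's formula,
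\[
\theta_k'(\nu_1)\ \ge\ \nu_1^{-1}\,\E\big[\mathbf 1_{\{B\subset S_k\}}\phi_{\nu_1}(S_k)\big]\ \ge\ c\,(1-\theta_k(\nu_1))/\nu_1 .
\]
So $\theta_k(\nu_1)\ge1-(\nu/\nu_1)^c$ for all large $k$. This gives an infinite component at every $\nu_1>\nu$, a contradiction.

Choose $S\subset B_k$ with $\phi_\nu(S)<1/2$. By dominated convergence, $\phi_{\nu'}(S)<1/2$ in $\G_b^a$ for some $\nu'>\nu$ and $a>1$. Let $t>k+2R+2$. On a path from $B$ that leaves $B_t$, consider the last vertex $y$ in $N(C_S)$. It lies outside $S$, since otherwise $y\in C_S$ and the next vertex would be in $N(C_S)$. The rest of the path avoids $N(C_S)$ and starts in a lattice translate of $B$ centered in $B_{k+R+1}$.

Given $C_S$, the points in $N(C_S)\setminus S$ form a Poisson process. The points outside $N(C_S)$ are independent of it, and are dominated by a Poisson process of intensity $\nu'$. Hence $g(t)\le\phi_{\nu'}(S)\,g(t-k-R-1)$, and the claim follows by iteration.
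\end{proof}

\subsection{The supercritical phase}

Let $\G$ be any of the models $\G_b^a$. Consider boxes $Q=[-\alpha,\alpha]^{d-m}\times[-\beta,\beta]^m$. For a coordinate $i$ and signs $\sigma\in\{\pm1\}^d$, the \emph{target} $T(i,\sigma)$ is the set of $z\in Q$ with $\sigma_jz_j\ge0$ for all $j$ that lie within $R$ of a facet orthogonal to the $i$-th axis.

\begin{lemma}\label{lem:targets}
Let $\nu>\nu_c(\G)$ and $\zeta\in(0,1)$. There is $k$ with the following property. For every $L$ there is a box $Q$ with $\alpha,\beta\ge L$ such that each target is joined to $B_k$ by a path in $Q$ with probability greater than $1-\zeta$.
\end{lemma}
\begin{proof}
Let $\zeta_0=(\zeta/2)^{d2^d}$, and fix $\nu_0\in(\nu_c(\G),\nu)$. By ergodicity, for large $k$ an infinite path starts in $B_k$ at intensity $\nu_0$ with probability greater than $1-\zeta_0^2$. We may assume $L>k+R$.

At intensity $\nu$, let $q_u(\alpha,\beta)$ be the probability that no target with $i\le d-m$ is reached. Define $q_t$ likewise for $i>d-m$. Both are continuous in $(\alpha,\beta)$. An infinite path reaches some target, so $q_uq_t\le\zeta_0^2$ by Harris' inequality. Thus the closed sets $\{q_u\le\zeta_0\}$ and $\{q_t\le\zeta_0\}$ cover $[L,\infty)^2$.

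Both sets are nonempty. Indeed, an infinite path at intensity $\nu_0$ either leaves the strip $\{|u|_\infty\le L\}$, or has infinitely many widely separated vertices in it. In the second case, the additional points of intensity $\nu-\nu_0$ almost surely join one of these vertices, inside the strip, to within $R$ of its boundary. Hence $\lim_{\beta\to\infty}q_u(L,\beta)\le\zeta_0^2$. The same argument applies to $q_t$.

By connectedness, some $(\alpha,\beta)$ lies in both sets. Within each of the two families, the targets are equivalent under the symmetries of the model, and there are at most $d2^d$ of them. By Harris' inequality again, each is missed with probability at most $\zeta/2$.
\end{proof}

Given $\alpha$ and $\beta$, let $\|z\|=\max(|u|_\infty/\alpha,|t|_\infty/\beta)$. \emph{Sites} are the points of the lattice $(8\alpha\Z)^{d-m}\times(8\beta\Z)^m$, which we identify with $\Z^d$. The \emph{tile} of a site $y$ is $\{z:\|z-y\|\le4\}$.

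\begin{proposition}\label{prop:super}
Let $\nu_2>\nu_c(\G)$ and $\gamma\in(0,1)$. There are $\alpha,\beta\ge R$ and $K=K(d)$ such that the following holds for every box $\Lambda$ of sites. Consider a Poisson process of intensity $\nu_2$ within $\|\cdot\|$-distance $K$ of the tiles of $\Lambda$. Except with probability tending to $0$ as $|\Lambda|\to\infty$, one can construct from it, using independent randomness, a site $o\in\Lambda$, a connected set $A$ of Poisson points, and a set of \emph{successful} sites, such that:
\begin{enumerate}
\item[(i)] the tile of each successful site contains a point of $A$ and a unit cube inside $N(A)$;
\item[(ii)] given $o$, the successful sites contain a set distributed as $\mathcal O$ in Lemma \ref{lem:peierls}.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\nu_1\in(\nu_c(\G),\nu_2)$, and put $K_0=2d+16$ and $K=2K_0+12$. Let $\omega$ be a Poisson process of intensity $\nu_1$. Give each site $y$ its own $2K_0+1$ independent \emph{auxiliary} processes of intensity $\iota$ on $\{\|z-y\|\le K\}$. If $\iota\le\nu_1$ is small in terms of $\nu_2-\nu_1$ and $d$, all of these together can be realized inside a process of intensity $\nu_2$.

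Choose $\zeta$ with $K_0(\zeta^{\iota/\nu_1}+\zeta)\le\gamma$. Take $k\ge1$ and $Q$ from Lemma \ref{lem:targets} at intensity $\nu_1$, with $L$ large as specified below.

A cube is \emph{filled} if each cell of a fixed subdivision into cells of diameter at most $\kappa/2$ contains a point. We grow a finite connected set $A$, examining $\omega$ only inside $N(A)$. So, given the past, $\omega$ is a Poisson process outside $N(A)$. We say that $A$ has a \emph{seed} at $z\in\Z^d$ if $z+B_k\subset N(A)$.

\emph{Reaching a target.} Suppose that $A$ has a seed at $z$, and let $T$ be a target. Let $\xi$ be an unused auxiliary process. Add to $A$ all points joined to it, inside $z+Q$, through $(\omega\setminus N(A))\cup(\xi\cap N(A))$.

To estimate the chance of reaching $z+T$, we refer to the set $A$ before this addition. Let $W$ be the set of positions in $N(A)\cap(z+Q)$ that lie in $z+T$, or are adjacent to a point joined to $z+T$ by a path of $\omega\setminus N(A)$ in $z+Q$. The target is reached if $\xi$ has a point in $W$.

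Complete $\omega\setminus N(A)$ by a fresh process of intensity $\nu_1$ on $N(A)$. A path in $z+Q$ from $z+B_k$ to $z+T$ starts in $N(A)$, and its last vertex in $N(A)$ lies in $W$. So $\E e^{-\nu_1|W|}\le\zeta$ by Lemma \ref{lem:targets}. By Jensen's inequality, the target is missed with conditional probability at most $\E e^{-\iota|W|}\le\zeta^{\iota/\nu_1}$.

\emph{Finding a new seed.} Suppose that $A$ now contains $w\in z+T$. If $L>H+2R$, a path in $A$ from $w$ leaves the ball $B(w,H)$. It has at least $cH$ vertices $v$ in this ball for which the cubes $v+B_{k+2}$ are disjoint, with $c$ independent of $H$. A second unused auxiliary process fills each of these cubes independently, with a fixed positive probability. Choose $H$ so that some cube is filled with probability at least $1-\zeta$. Add the points of that cube to $A$. Then $A$ has a seed at a lattice point $z'$ within $H+\sqrt d$ of $w$.

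We call these two steps a \emph{move}. Measure coordinates in units of $\alpha$ and $\beta$, and put $\theta=1/(2d)$. If $L$ is large, a successful move toward $T(i,\sigma)$ gives
\[
\sigma_i(z'-z)_i\in[1-\theta,1+\theta],\qquad \sigma_j(z'-z)_j\in[-\theta,1+\theta]\quad(j\ne i),
\]
and uses only points within $\|\cdot\|$-distance $2$ of $z$.

\emph{Steering.} A site $y$ is successful once we have produced a seed $z$ with $\|z-y\|\le2$. To attempt $y$, start from the seed of a successful neighboring site. While $\|z-y\|>2$, choose $i$ with $|z_i-y_i|>2$, let $\sigma$ point from $z$ toward $y$, and make a move using the auxiliary processes of $y$.

Consider $\sum_j(|z_j-y_j|-1)_+$, which starts at no more than $d+8$. A successful move lowers the $i$-th term by at least $1-\theta$, and raises each other term by at most $\theta$. So the sum drops by at least $1/2$. An attempt therefore takes at most $K_0$ moves, stays within distance $K$ of $y$, and succeeds with conditional probability at least $1-\gamma$.

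\emph{Exploration.} Use the remaining auxiliary process of each site to look for a filled cube $z+B_{k+2}$ at a lattice point $z$ nearest to that site. One is found except with probability exponentially small in $|\Lambda|$. Let $o$ be the first such site, and let $A$ consist of the points of this cube. Then attempt, one at a time, the unattempted sites of $\Lambda$ adjacent to successful sites.

Each attempt succeeds with conditional probability at least $1-\gamma$. So the attempts can be coupled with independent site percolation in such a way that every open attempted site is successful. This gives (ii). Property (i) follows from the definition of a seed.
\end{proof}

\begin{corollary}\label{cor:cont}
If $\nu>\nu_c(b)$, then $\nu>\nu_c(\G_b^a)$ for some $a<1$. The function $\Theta$ is continuous.
\end{corollary}
\begin{proof}
Apply the preceding proof to $\G_b^1$, with $\nu_2<\nu$ and $\gamma$ so small that site percolation is supercritical. The finitely many strict inequalities of Lemma \ref{lem:targets} persist in $\G_b^a$ for $a<1$ close to $1$. The other constants depend on the model only through $\kappa$ and $R$. Running the exploration on all sites, from a seed at the origin, gives an infinite component in $\G_b^a$ with positive probability.

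For finite $b$ and $a<1<a'$, the model $\G_{b'}^1$ lies between $\G_b^a$ and $\G_b^{a'}$ when $b'$ is close to $b$. Together with Proposition \ref{prop:sub}, this shows that $\nu_c$ is continuous on $[0,\infty)$. If $m=1$ and $b>1/(\ell-1)$, the common cube condition is automatic. Rescaling $t$ then gives $\nu_c(b)=b\,\nu_c(\infty)$. So $\Theta$ is also continuous at critical points in the comparable regime.
\end{proof}

\subsection{Approximation by local models}

\begin{lemma}\label{lem:chart}
For each $x\in M\setminus\Sigma$ there is $b\in[0,\infty]$ with the following property. Put $\nu(x)=\lambda\nu_c(b)/\Theta(x)$, and let $a<1<a'$. On a small neighborhood $U$ of $x$ there is a chart, with rescalings $\Psi_n:U\to\R^d$ along the axes, such that for large $n$:
\begin{enumerate}
\item[(i)] adjacency in $\G_b^a$ implies adjacency in $G_n$, which implies adjacency in $\G_b^{a'}$;
\item[(ii)] distances in $M$ are at most $Cr$ times distances in the chart;
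\item[(iii)] the sample maps to a Poisson process whose intensity tends uniformly to $\nu(x)$ as $n\to\infty$ and $U$ shrinks.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\tau=\infty$, or that the regime is comparable and $\nabla f(x)=0$. For small $U$ and large $n$, points of $U$ at distance at most $r$ have filter values within less than $(\ell-1)s$ of each other. These values lie in a common cube. Take $b=\infty$ and normal coordinates divided by $r$. The limiting intensity is $\rho(x)\lim nr^d=\nu(x)$.

Otherwise $df_x$ has rank $m$. Complete $f$ to a chart $(v,f)$, where $dv_x$ is an isometry on $\ker df_x$ and vanishes on the orthogonal complement. Let $E$ be the inverse of $df_x$ on that complement, and put $\Psi_n=(v/r,f/s)$. The cover becomes the cover used in $\G_b^a$. Up to factors tending to $1$ as $U$ shrinks, the volume element is $dv\,df/Jf(x)$, and the squared distance between two points is
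\[
r^2\big(|u-u'|^2+(s/r)^2|E(t-t')|^2\big).
\]
For pairs sharing a cube, $|t-t'|$ is bounded. On such pairs the second term in the bracket tends uniformly to $b^2|t-t'|^2$, where $b=0$ in the thin regime and $b=\tau/|\nabla f(x)|$ in the comparable regime. The limiting intensity is $\lambda\rho(x)/Jf(x)=\nu(x)$.
\end{proof}

Note that $\nu(x)>\nu_c(b)$ exactly when $x\in\Omega$.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item[(a)] Let $F\subset\{\Theta>\lambda\}$ be compact and $\delta>0$. W.h.p.\ $G_n[F]$ contains no path of diameter at least $\delta$.
\item[(b)] Let $O\subset\Omega$ be open and nonempty. The probability $\pi_n(\eta)$ that $G_n[O]$ has a component with at least $\eta n$ vertices satisfies $\lim_{\eta\to0}\liminf_n\pi_n(\eta)=1$.
\item[(c)] Every neighborhood $U$ of a point $x\in\Omega\setminus\Sigma$ contains a connected open neighborhood $V$ of $x$ such that, for each $\delta>0$, w.h.p.\ all paths in $G_n[V]$ of diameter at least $\delta$ lie in one component of $G_n[U]$.
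\end{enumerate}
\end{proposition}
\begin{proof}
For (a), cover $F$ by finitely many charts in which $G_n$ is dominated by a model satisfying Proposition \ref{prop:sub}. A path of diameter at least $\delta$ has a subpath inside one chart that reaches distance $\delta_1$ from its start, where $\delta_1>0$ is fixed. The neighbors of any point lie in a lattice translate of $B_{R+1}$. By Mecke's formula, the expected number of starting points of such subpaths is at most $Cne^{-c\delta_1/r}$, which tends to $0$.

We prove (b) and (c) together. For (b), pick $x\in O\setminus\Sigma$ and start with $U=O$. By Corollary \ref{cor:cont}, choose $a<1$ and $\nu_2$ with $\nu_c(\G_b^a)<\nu_2<\nu(x)$. Shrink $U$ to a coordinate box centered at $x$ on which Lemma \ref{lem:chart} holds with this $a$ and $a'=2$, and on which the intensity in the chart eventually exceeds a constant greater than $\nu_2$. Let $V$ be the concentric box of half the size. By independent marking, split the sample into $P'$ and $P''$ in fixed positive proportions, so that $P'$ has intensity at least $\nu_2$ in the chart.

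Fix a small $\gamma$. Apply Proposition \ref{prop:super} to $\G_b^a$ and a thinning of $P'$, with $\Lambda$ the box of sites whose tiles meet $\Psi_n(V)$. For large $n$, all points used lie in $\Psi_n(U)$, so $A$ is connected in $G_n[U]$. Each side of $\Lambda$ has at least $c/r$ sites. Also $|\Lambda|\le Cn$, because the intensity in the chart is bounded below. With $h=\lceil2\log n\rceil$, the bounds in Lemma \ref{lem:peierls} are $\gamma'+o(1)$. The constants $c$ and $C$ may depend on $\gamma$, but $V$ does not.

\emph{Proof of (b).} By Markov's inequality, at least half of the sites are successful with probability at least $1-2\gamma'-o(1)$. Then $N(A)$ has volume at least $|\Lambda|/2$ in the chart, so its preimage has volume at least $c$ in $M$. W.h.p.\ this preimage contains at least $c'n$ points of $P''$, and all of them are adjacent to $A$ in $G_n$. Since $\gamma$ is arbitrary, (b) follows.

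\emph{Proof of (c).} With probability at least $1-\gamma'-o(1)$, every connected set of sites of diameter at least $h$ contains a successful site. Assume this. Put $Q_y=\{\|z-y\|\le5\}$. These boxes have bounded overlap, so $P''$ contains independent Poisson processes $\xi_y$ on the $Q_y$, of a fixed positive intensity. Condition on the exploration, and on all sample points other than those of the $\xi_y$ with $y$ successful.

Call a successful site $y$ \emph{full} if $\xi_y$ fills $Q_y$. This has a fixed probability $q>0$. If $y$ is full, every sample point in $Q_y$ is joined to $A$ in $G_n[U]$.

We realize $\xi_y$ as follows. Draw a pattern of occupied cells, conditioned not to consist of all cells. Independently declare $y$ full with probability $q$, and in that case occupy all cells. In each occupied cell place a Poisson process conditioned to be nonempty. Let $\xi_y'\subset\xi_y$ be the part lying in the cells of the first pattern. Then the $\xi'_y$ are independent of the set of full sites, and $\xi'_y=\xi_y$ unless $y$ is full. Let $G'$ be the graph obtained by replacing $\xi_y$ with $\xi'_y$ for each successful $y$, and condition on $G'$ as well.

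Suppose that a component $\Gamma$ of $G_n[V]$ of diameter at least $\delta$ is not joined to $A$ in $G_n[U]$. Then $\Gamma$ meets no $Q_y$ with $y$ full. Since $G'\subset G_n$, it is therefore a component of $G'[V]$.

On the other hand, consider any component of $G'[V]$ of diameter at least $\delta$. It contains a path spanning at least $c\delta/r$ tiles. The tiles met by the corresponding polygonal line form a connected set. This set contains at least $c\delta/(rh)$ disjoint connected subsets of diameter at least $h$, with a smaller $c$. Each contains a successful site $y$, and the path has a vertex in $Q_y$ because its edges have length at most $R$. The conditional probability that none of these sites is full is at most $(1-q)^{c\delta/(rh)}$. By \eqref{eq:rs} this is $o(1/n)$.

W.h.p.\ $G'$ has at most $2n$ components. A union bound shows that the event in (c) fails with probability at most $\gamma'+o(1)$. Now let $\gamma\to0$.
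\end{proof}

A vertex of $G_n$ is \emph{$\delta$-extended} if a path joins it to a vertex at distance at least $\delta$. We will use the following observation.
\begin{itemize}
\item[$(\ast)$] For each $\eta>0$ there is $\delta>0$ such that w.h.p.\ every set of at least $\eta n$ sample points has diameter greater than $2\delta$. If such a set is connected in $G_n$, all its vertices are $\delta$-extended.
\end{itemize}
To see this, cover a compact set of mass greater than $1-\eta/2$ by finitely many balls whose doubles have mass less than $\eta/2$, and apply the law of large numbers.

\begin{proposition}\label{prop:global}
Let $F\subset\Omega\setminus\Sigma$ be compact, and let $\delta,\delta'>0$. W.h.p.\ the following holds. If two $\delta'$-extended vertices in $F$ are joined by a continuous path in $\Omega$ of diameter less than $\delta$, then they are joined by a path in $G_n$ of diameter less than $2\delta$.
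\end{proposition}
\begin{proof}
For each $x\in\Omega\setminus\Sigma$, choose a neighborhood $U_x\subset\Omega\setminus\Sigma$ of diameter less than $\delta/2$, and take $V_x$ from Proposition \ref{prop:local}(c). Cover $F$ by finitely many sets $V_1,\dots,V_k$ of this form. There is $\delta''>0$ such that, for large $n$, each $\delta'$-extended vertex in $F$ starts a path of diameter at least $\delta''$ inside some $V_i$.

For each pair $V_i,V_j$ joined by a path in $\Omega$ of diameter less than $\delta$, fix one such path. By the assumption on $\Sigma$, we may take it in $\Omega\setminus\Sigma$. Choose a finite chain of sets $V_x$, from $V_i$ to $V_j$, whose members meet this path and in which consecutive members overlap. Only finitely many sets are involved in total.

Let $\gamma>0$. By Proposition \ref{prop:local}(b) and $(\ast)$, there is $\delta'''>0$ such that, with probability at least $1-\gamma$ for large $n$, every overlap contains a path of diameter at least $\delta'''$. Apply part (c) with $\min(\delta'',\delta''')$ to every set in the chains. This joins the paths in $V_i$ to those in $V_j$ inside the union of the corresponding $U_x$, which has diameter less than $2\delta$. Since $\gamma$ is arbitrary, the proof is complete.
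\end{proof}

\section{Main results}

We keep the assumptions of Section \ref{sec:setup}.

\begin{theorem}\label{thm:limit}
If $\lambda$ is regular, then for every $\e>0$,
\[
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \P\big(d_I(\sM_n^\eta,\sR_{\Omega_\lambda})>\e\big)=0 .
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:link}, it suffices to construct an $\e$-interleaving between $\sG_n^\eta$ and $\sR_\Omega$. Choose $\delta$ so that $f$ varies by less than $\e$ on every ball of radius $20\delta$ centered in $\Omega_{\lambda_0}$. Take $\lambda'$ and $p$ from Definition \ref{def:reg}.

\emph{Anchors.} Cover the image of $p$ by finitely many connected open sets $O_i\subset\Omega$ of diameter less than $\delta$. Choose nonempty open sets $O_i'\subset O_i$ with compact closure in $\Omega\setminus\Sigma$. Let $\gamma>0$. By Proposition \ref{prop:local}(b), for all sufficiently small $\eta$ the following has probability at least $1-\gamma$ for large $n$: each $G_n[O_i']$ has a component with at least $\eta n$ vertices. Pick a vertex $v_i$ in such a component.

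Fix such an $\eta$. Choose compact sets $F^+\subset\Omega\setminus\Sigma$ and $F^-\subset\{\Theta>\lambda\}$ of total mass greater than $1-\eta/2$, with $F^+$ containing all the $O_i'$. Take $\delta'$ from $(\ast)$. We claim that w.h.p.\ the following hold.
\begin{enumerate}
\item[(1)] Every connected set $\Gamma$ of at least $\eta n$ vertices has a $\delta'$-extended vertex in $F^+$.
\item[(2)] Such a set $\Gamma$ lies in $\Omega_{\lambda'}$, together with shortest geodesics between its adjacent vertices.
\item[(3)] Two $\delta'$-extended vertices in $F^+$ that are joined in $\Omega$ by a path of diameter less than $4\delta$ are joined in $G_n$ by a path of diameter less than $8\delta$.
\end{enumerate}
For (1), fewer than $\eta n$ points fall outside $F^+\cup F^-$, and all vertices of $\Gamma$ are $\delta'$-extended. Proposition \ref{prop:local}(a), applied to a compact neighborhood of $F^-$, shows that no such vertex lies in $F^-$.

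Statement (2) is trivial if $\lambda=\infty$. Otherwise fix $\lambda<\lambda_1<\lambda_2<\lambda'$. A path from $F^+$ to $\{\Theta\ge\lambda_2\}$ crosses the compact set $\{\lambda_1\le\Theta\le\lambda_2\}$ along a subpath whose diameter is bounded below. Proposition \ref{prop:local}(a) excludes this, and (2) follows because $r\to0$. Statement (3) is Proposition \ref{prop:global}.

\emph{The maps.} For $y\in\Omega\cap f^{-1}(I)$, choose $i$ with $p(y)\in O_i$. Let $\varphi_I[y]$ be the component of $v_i$ in $G_n[f^{-1}(I^\e)]$. It contains the component of $v_i$ in $G_n[O_i']$, so it belongs to $\sG_n^\eta(I^\e)$. If $p(y)\in O_i\cap O_j$, then (3) joins $v_i$ to $v_j$ within $10\delta$ of $y$. So this component does not depend on $i$, and it is locally constant in $y$. Thus $\varphi_I$ is well defined on $\sR_\Omega(I)$.

For $\Gamma\in\sG_n^\eta(I)$ and a vertex $z\in\Gamma$, put $\psi_I(\Gamma)=[p(z)]\in\sR_\Omega(I^\e)$. By (2), we may apply $p$ to the geodesics along a path in $\Gamma$. The result is a path in $\Omega\cap f^{-1}(I^\e)$, so the choice of $z$ does not matter. Both families of maps are natural in $I$.

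\emph{The composites.} We have $\psi\varphi[y]=[p(v_i)]$. Inside $\Omega\cap B(y,3\delta)$, the point $p(v_i)$ is joined to $v_i$, then to $p(y)$ within $O_i$, and then to $y$. So $\psi\varphi[y]=[y]$ in $\sR_\Omega(I^{2\e})$.

Given $\Gamma$, choose $z\in\Gamma\cap F^+$ as in (1). Then $\psi(\Gamma)=[p(z)]=[z]$. So $\varphi\psi(\Gamma)$ is the component of $v_i$, where $p(z)\in O_i$. The vertices $z$ and $v_i$ are joined in $\Omega\cap B(z,2\delta)$. By (3) they are joined in $G_n[f^{-1}(I^{2\e})]$. So $\varphi\psi(\Gamma)$ is the component containing $\Gamma$.

We have built an $\e$-interleaving with probability at least $1-\gamma-o(1)$, and $\gamma$ was arbitrary.
\end{proof}

Above the threshold, nothing needs to be discarded inside the largest component.

\begin{theorem}\label{thm:giant}
Let $M$ be compact and connected, let $m=1$, and suppose that $f$ has finitely many critical points. Let $L_n$ be a component of the mapper graph of largest weight.
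\begin{enumerate}
\item[(i)] If $\lambda>\max\Theta$, then $d_I(\sM_{L_n},\sR_M)\to0$ in probability.
\item[(ii)] If $\lambda<\max\Theta$, there is a nonempty open set in $M$ which, for each $\delta>0$, is w.h.p.\ missed by every component of $G_n$ of diameter at least $\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (ii), take a ball whose closure lies in $\{\Theta>\lambda\}$, and apply Proposition \ref{prop:local}(a) to a compact neighborhood of it.

For (i), repeat the previous proof with $\Omega=M$, $p$ the identity and $F^-=\emptyset$. Take $F^+$ to be the complement of small open balls, of radius less than $\delta$, about the points of $\Sigma$. We may assume that $\delta$ is small compared with the diameter of $M$ and the distances between these points.

By (3) and the connectedness of $M$, all the $v_i$ lie in one component $L$ of $G_n$, which has at least $\eta n$ vertices. By (1) and (3), every component with at least $\eta n$ vertices equals $L$. So $L$ corresponds to $L_n$.

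The formulas for $\varphi$ and $\psi$ now define maps between $\sR_M$ and $\sG_L$. The size of $\Gamma$ is needed only to find an extended vertex in $F^+$ when computing $\varphi\psi(\Gamma)$. Since $L$ contains all the $v_i$, every vertex of $L$ is $\delta'$-extended, after decreasing $\delta'$ if necessary. Moreover, every vertex $z$ of $L$ is joined within $B(z,3\delta)$ to a vertex in $F^+$. Using that vertex in place of $z$ gives an $\e$-interleaving. Lemma \ref{lem:link} completes the proof.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $M$ and $f$ be as in Theorem \ref{thm:giant}, and let $r,s$ be any sequences satisfying \eqref{eq:rs}. Then $d_I(\sM_{L_n},\sR_M)\to0$ in probability for every positive continuous density $\rho$ if and only if
\[
n\,r^{d-1}\min(r,s)\to\infty .
\]
\end{corollary}
\begin{proof}
If the condition holds, every subsequence has a further subsequence in one of the three regimes, with $\lambda=\infty$. Theorem \ref{thm:giant}(i) applies to it.

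If the condition fails, some subsequence lies in one of the regimes with $\lambda<\infty$. Choose a closed interval $[t_1,t_2]$ of regular values with $\min f<t_1<t_2<\max f$. Choose $\rho$ so small on $f^{-1}[t_1,t_2]$ that $\Theta>\lambda$ there. By Proposition \ref{prop:local}(a), w.h.p.\ no path crosses this band. So the filter values on the largest component all lie below $t_2$, or all lie above $t_1$.

An $\e$-interleaving with $\sR_M$ forces $L_n$ to have vertices placed within $2\e$ of both $\min f$ and $\max f$. Hence, along the subsequence, the distance is w.h.p.\ bounded below by a positive constant.
\end{proof}

\section{Discussion}

\para{Choice of parameters.}
Corollary \ref{cor:iff} shows that consistency requires neither that the balls of radius $r$ cover $M$, nor that the overlaps exceed $r$. For example, $r=(\log n)^{-3}$ and $s=(\log n)^{3d-2}/n$ are consistent. If the cover is refined too far, the graph breaks first where $\rho/|\nabla f|$ is smallest. The resulting features persist as the sample grows with $\lambda$ fixed. Agreement between repeated samples is therefore not evidence that they belong to the underlying space.

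\para{Noisy data.}
Take $M=\R^d$, and let $\rho$ be the density of a noisy sample from a possibly singular space, tending to zero at infinity. In the thick regime, Theorem \ref{thm:limit} shows that mapper estimates the Reeb cosheaf of the super-level set $\{\rho>\nu_c(\infty)/\lambda\}$ for regular $\lambda$. Super-level sets of the density are the intermediate objects through which \cite{BBMW} reach the underlying space. Here they are recovered by the classic algorithm, on a graph of bounded average degree. No density estimate is needed, the filter may be vector-valued, and the position of the cover is unrestricted.

\para{Open questions.}
We have not obtained rates of convergence, or the limit at non-regular values of $\lambda$. In the comparable regime we know only that $\nu_c(b)$ is continuous, so regularity of $\lambda\le\max\Theta$ remains a hypothesis there. That regime is also open for $m>1$, where the local models lose the reflection symmetries used in Lemma \ref{lem:targets}. Finally, Theorem \ref{thm:limit} discards pieces of small weight because we do not control long thin branches along the critical set $\{\Theta=\lambda\}$. Excluding them appears to require quantitative near-critical estimates.

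\begin{thebibliography}{99}
\bibitem{BBS} H. B. Bjerkevik et al. Reeb graph of sample thickenings. Preprint, 2025.
\bibitem{BBMW} A. Brown, O. Bobrowski, E. Munch, B. Wang. Probabilistic convergence and stability of random mapper graphs. \emph{J. Appl. Comput. Topol.} 5, 2021. arXiv:1909.03488.
\bibitem{CM} M. Carri\`ere, B. Michel. Statistical analysis of Mapper for stochastic and multivariate filters. \emph{J. Appl. Comput. Topol.} 6, 2022.
\bibitem{CMO} M. Carri\`ere, B. Michel, S. Oudot. Statistical analysis and parameter selection for Mapper. \emph{J. Mach. Learn. Res.} 19, 2018.
\bibitem{CO} M. Carri\`ere, S. Oudot. Structure and stability of the one-dimensional Mapper. \emph{Found. Comput. Math.} 18, 2018.
\bibitem{dSMP} V. de Silva, E. Munch, A. Patel. Categorified Reeb graphs. \emph{Discrete Comput. Geom.} 55, 2016.
\bibitem{DP} J.-D. Deuschel, A. Pisztora. Surface order large deviations for high-density percolation. \emph{Probab. Theory Related Fields} 104, 1996.
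\bibitem{DCT} H. Duminil-Copin, V. Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343, 2016.
\bibitem{GM} G. Grimmett, J. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London A} 430, 1990.
\bibitem{Har} J. Hartigan. Consistency of single linkage for high-density clusters. \emph{J. Amer. Statist. Assoc.} 76, 1981.
\bibitem{LP} G. Last, M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{MT} S. Martineau, V. Tassion. Locality of percolation for abelian Cayley graphs. \emph{Ann. Probab.} 45, 2017.
\bibitem{MR} R. Meester, R. Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.
\bibitem{MW} E. Munch, B. Wang. Convergence between categorical representations of Reeb space and mapper. \emph{Symposium on Computational Geometry}, 2016.
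\bibitem{PCC} M. Pegoraro, A. Conforti, M. Carri\`ere. Building confidence regions for Reeb graphs using the interleaving distance. arXiv:2607.08458, 2026.
\bibitem{Pen} M. Penrose. Single linkage clustering and continuum percolation. \emph{J. Multivariate Anal.} 53, 1995.
\bibitem{PP} M. Penrose, A. Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. Appl. Probab.} 28, 1996.
\bibitem{SMC} G. Singh, F. M\'emoli, G. Carlsson. Topological methods for the analysis of high dimensional data sets and 3D object recognition. \emph{Eurographics Symposium on Point-Based Graphics}, 2007.
\bibitem{Tan} H. Tanemura. Behavior of the supercritical phase of a continuum percolation model on $\R^d$. \emph{J. Appl. Probab.} 30, 1993.
\bibitem{Tim} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 2013.
\bibitem{Zie} S. Ziesche. Sharpness of the phase transition and lower bounds for the critical intensity in continuum percolation on $\R^d$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54, 2018.
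\end{thebibliography}

\end{document}
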